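\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\Buy}{{\sf Buy}}
\newcommand{\Sell}{{\sf Sell}}
\setlist{leftmargin=6mm,itemsep=1pt}

\title{AMM Mechanism Design Beyond Two Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automated Market Makers (AMMs) expose their users to Miner Extractable Value (MEV). For pools with two assets, recent work removes MEV by mechanism design: given fair sequencing, a batch AMM can be both incentive compatible (IC) and weakly locally efficient (wLE). Whether this extends to more assets was left open by Chan, Wu, and Shi and by Li, Shi, and Zhang.

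We answer the question with a characterization. A smooth pool admits an IC and wLE mechanism if and only if its listed trading pairs form a tree and the pool is a bundle of independent two-asset pools, one for each pair. In particular, no such pool can list all pairs among three assets. The impossibility survives fair sequencing, randomization, surplus redistribution, and hidden orders. The obstruction also affects approximate efficiency: on the constant-product pool with $m$ assets, no truthful mechanism guarantees more than an $O(1/\sqrt m)$ fraction of the optimal welfare of eligible orders.

We then identify a guarantee that does extend. For every separable pool, including weighted constant-product pools with any number of assets, we construct a mechanism that is arbitrage resilient, resists every strategy on a user's own pair, and satisfies a clipped form of wLE. We show that the clipping cannot be reduced by any amount, and that resistance to routing through third assets cannot be added in general.
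\end{abstract}

\section{Introduction}

Much of the trading in decentralized finance takes place on Automated Market Makers (AMMs). An AMM is a smart contract that holds reserves $R_1,\dots,R_m$ of several assets and accepts trades that preserve a potential function of the reserves. The best-known example keeps the product $R_1\cdots R_m$ fixed. Uniswap uses this rule with two assets, and Balancer uses a weighted version with more.

Since each trade moves the price for the next one, whoever controls the contents of a block can profit at the users' expense. This profit is called Miner Extractable Value (MEV). Chan, Wu, and Shi~\cite{CWS} showed how to remove it from a two-asset AMM when the consensus layer sequences orders by arrival time. Their batch mechanism is \emph{incentive compatible} (IC): no user or miner gains by misreporting, delaying, or injecting orders. Li, Shi, and Zhang~\cite{LSZ} observed that it is also \emph{weakly locally efficient} (wLE). This means that an \emph{eligible} order, one that accepts the initial price, is left unfilled only if it no longer wants to trade at the final price. They also proved that IC is incompatible with the same guarantee for all orders, and with wLE together with uniform pricing.

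The two-asset problem is now well understood. Zhang et al.~\cite{ZXS} proved that, without fair sequencing, no deterministic anonymous mechanism is IC and wLE. Shi et al.~\cite{Otter} showed that censorship resilience suffices if the mechanism may divert a surplus to the community, and their mechanism Otter even maximizes the welfare of eligible orders.

All of these results concern two assets. Both \cite{CWS} and \cite{LSZ} pose the multi-asset case as an open problem, and this paper takes it up.
\begin{itemize}
\item \emph{Which multi-asset AMMs admit an IC and wLE mechanism?} The designer may choose the potential function and the pairs to list, and may ask for help from the consensus layer. We want to know which choices work.
\item \emph{What can be guaranteed for pools that share liquidity across pairs?} Such pools allow chains and cycles of orders to be netted against each other. We want to know how much of this benefit is compatible with truthful bidding.
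\end{itemize}

\subsection{Our Results and Contributions}

We describe the listed pairs by a connected \emph{market graph} on the assets. We assume throughout that the potential function is twice continuously differentiable and has strictly increasing marginal cost; see Section~\ref{sec:model}.

\paragraph{A characterization of IC + wLE.}
One way to trade many assets is to pair each of them with a hub asset in a separate two-asset pool. More generally, one can put a separate pool on each edge of a tree. We call the result a \emph{bundle}. Our main theorem says that nothing else works.

\begin{theorem}[Characterization]\label{thm:char}
A pool admits an IC and wLE mechanism in the weak fair-sequencing model if and only if its market graph is a tree and the pool is a bundle of two-asset pools along that tree.
\end{theorem}

Thus for $m\ge3$, no potential function supports IC and wLE on all pairs, and a weighted constant-product pool does not support them on any connected market graph. This answers the question of~\cite{LSZ} in the negative.

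The impossibility uses only two users, each of whom can misreport only its limit price. It holds for randomized mechanisms and with surplus redistribution. It also holds when each user knows only a prior on the other's order, as with an encrypted mempool. So the tools that restore feasibility for two assets do not help with a third.

The reason is that orders can be \emph{complements}. Suppose one user swaps $X$ for $Y$ and another swaps $Y$ for $Z$. Each improves the other's price, so each would like to understate its limit and let the other bear the price impact. Paying both of them enough to prevent this costs more than their total gain from trade. With two assets, the only complements are opposite orders, and these can be crossed at the initial price.

\paragraph{Welfare cannot be approximated.}
The same obstruction affects approximate efficiency. Welfare below includes any redistributed surplus.

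\begin{theorem}[Vanishing welfare]\label{thm:introwelfare}
On the constant-product pool with $m$ assets and all pairs listed, no truthful mechanism guarantees a $7/\sqrt m$ fraction of the optimal welfare, even if all orders are eligible. This holds with randomization, surplus redistribution, and hidden orders.
\end{theorem}

\paragraph{A mechanism for any number of assets.}
Consider a \emph{separable} potential $\sum_k\phi_k(R_k)$, such as $\sum_k w_k\log R_k$. Each asset then has its own price $p_k$, which we normalize to start at $1$. Under wLE, an eligible order that swaps $i$ for $j$ may be left unfilled only if its limit is at most $p_j/p_i$. \emph{Clipped local efficiency} (cLE) replaces this ratio by $\max(p_j,1)/\min(p_i,1)$, so the order gets no credit for a favorable move in either price. It also forbids leaving a profitable cycle of orders unfilled. For two assets, cLE and wLE agree, except on orders whose limit is exactly the initial price.

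\begin{theorem}[Feasibility]\label{thm:intromech}
Every separable pool, with any number of assets and any market graph, has a deterministic mechanism that settles exactly, satisfies cLE, and is arbitrage resilient. In the weak fair-sequencing model it is also pairwise IC: no user gains by any combination of misreporting, delaying, and injecting orders in either direction of its own pair.
\end{theorem}

The mechanism first clears cycles of orders at the initial prices. It then routes paths of orders through the pool and charges the price impact to the two ends of each path. Pairwise IC does not cover a user who routes through third assets. The next theorem shows that both relaxations in Theorem~\ref{thm:intromech} are needed.

\begin{theorem}[Tightness]\label{thm:introtight}
Consider deterministic mechanisms that settle exactly. On every separable pool with $m\ge3$, no truthful mechanism satisfies the version of cLE that credits a fraction $\lambda>0$ of favorable price moves. Moreover, there is a three-asset weighted constant-product pool on which no mechanism satisfies cLE and full IC.
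\end{theorem}

\subsection{Additional Related Work}

\paragraph{Two-asset mechanisms.}
Ferreira and Parkes~\cite{FP} studied verifiable sequencing rules, and Zhang et al.~\cite{ZLS} adapted the clinching auction to two-asset AMMs. The rule we use within a pair is the mechanism of~\cite{CWS}. Our analysis of it uses the augmented curve of~\cite{Otter}. What is new in our construction is the way the pairs are coupled.

\paragraph{Multi-asset pools.}
Ramseyer et al.~\cite{RGGM} study multi-asset batch exchanges with market makers, but do not establish incentive compatibility. Schlegel et al.~\cite{SKM} axiomatize separable potentials by requiring that a rate not depend on the \emph{reserves} of other assets. Our characterization leads to a different condition, that a rate not depend on \emph{trades} on other listed pairs. Adding pools together to form a larger one is a standard operation~\cite{ACDEK}.

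\paragraph{Classical mechanism design.}
Our lower bounds use Myerson's payment identity~\cite{Mye}. The deficit argument follows Myerson and Satterthwaite~\cite{MS}, and Delacr\'etaz et al.~\cite{DLMW} make the role of complements in such arguments explicit. Those results assume an efficient allocation and a common currency. Here orders pay in different assets, and wLE does not determine the allocation. The square root in Theorem~\ref{thm:introwelfare} is the public-goods effect of Rob~\cite{Rob} and Mailath and Postlewaite~\cite{MP}, which we find inside a chain of swaps. Our mechanism draws on top trading cycles~\cite{SS} and clock auctions~\cite{MilSeg}.

\section{Model}\label{sec:model}

We extend the model of \cite{CWS,LSZ} to $m\ge2$ assets. Let $\unit_k$ be the $k$-th unit vector, $\one$ the all-ones vector, and $|\cdot|$ the $\ell_1$ norm.

\subsection{AMM Preliminaries}

\paragraph{Pool and potential function.}
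A pool is given by a potential $\Phi:\RR^m_{>0}\to\RR$ and a constant $C$. Its set of states is $\mathcal S=\{R:\Phi(R)=C\}$. We assume the following.
\begin{itemize}
\item \emph{Smoothness.} $\Phi$ is twice continuously differentiable and has positive partial derivatives.
\item \emph{Convexity.} The set $\{R:\Phi(R)\ge C\}$ is convex and closed in $\RR^m$. Closedness says that no finite deposit can drain an asset.
\item \emph{Increasing marginal cost.} For each $R\in\mathcal S$ and each nonzero $d$ tangent to $\mathcal S$ at $R$, we have $d^\top\nabla^2\Phi(R)\,d<0$.
\end{itemize}
The pool is \emph{separable} if $\Phi(R)=\sum_k\phi_k(R_k)$ with $\phi_k''<0$ for all $k$.

\begin{fact}\label{fact:prices}
For each $p\in\RR^m_{>0}$, exactly one state has $\nabla\Phi$ proportional to $p$. This state is the unique minimizer of $p\cdot R$ on $\mathcal S$, and it is continuously differentiable in $p$.
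\end{fact}
\begin{proof}
The minimum of $p\cdot R$ over $\{\Phi\ge C\}$ is attained, by closedness. By convexity, the minimizers are exactly the states with gradient proportional to $p$. Two minimizers would give a segment in $\mathcal S$, contradicting increasing marginal cost. That assumption also makes the Jacobian of the system $\nabla\Phi(R)=\mu p$, $\Phi(R)=C$ in $(R,\mu)$ nonsingular, so the implicit function theorem applies.
\end{proof}

The \emph{market graph} $G$ is a connected undirected graph on the assets. Each edge $\{i,j\}$ is a listed pair and has two \emph{directions}. Direction $e=(i\to j)$ pays asset $i$ and receives asset $j$. Its \emph{rate} at state $R$ is $\rho_e(R)=\partial_j\Phi(R)/\partial_i\Phi(R)$.

Whenever an initial state $R^0$ is fixed, we \emph{normalize} the unit of each asset so that $\nabla\Phi(R^0)=\one$. All initial rates are then $1$. For a separable pool, the \emph{price} of asset $k$ is $p_k=\phi_k'(R_k)$ in these units, and $\rho_{i\to j}=p_j/p_i$.

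\paragraph{Bundles.}
Suppose $G$ is a tree, and fix one direction for each edge. Any positive vector $\rho=(\rho_e)$ of rates on the edges determines a price vector up to scale. By Fact~\ref{fact:prices}, it therefore determines a state $R(\rho)$.

\begin{definition}[Bundle]
The pool is a \emph{bundle along $G$} if $R(\rho)=\sum_eR^e(\rho_e)$, where for each $e=(i\to j)$ the vector $R^e$ is positive in coordinates $i,j$, is zero elsewhere, and satisfies
\begin{equation}\label{eq:bundle}
\frac{dR^e}{d\rho_e}=-h_e(\rho_e)\,(\unit_j-\rho_e\unit_i)\qquad\text{for a continuous function }h_e>0.
\end{equation}
\end{definition}

Equation~\eqref{eq:bundle} says that $R^e(\rho_e)$ is the state of a two-asset pool whose rate is $\rho_e$. For example, $R_1-\sum_{k\ge2}1/R_k=0$ is a bundle of constant-product pools along a star.

\paragraph{Order.}
An order is a tuple $(i\to j,t,r,q,\alpha)$ on a listed pair. The \emph{limit} $r>0$ is the largest amount of $i$ it will pay per unit of $j$. The \emph{quantity} $q\ge0$ caps the amount received if $t=\Buy$, and the amount paid if $t=\Sell$. Both $r$ and $q$ are finite. The field $\alpha$ holds auxiliary information such as the arrival time, and we usually omit it. An order is \emph{filled} if its cap is reached. It is \emph{eligible} if $r\ge1$ in normalized units.

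\paragraph{AMM mechanism.}
Given any initial state and batch of orders, a mechanism makes each order pay some $x\ge0$ and receive some $y\ge0$. It must respect the cap, individual rationality ($x\le ry$), and no free lunch ($x=0$ only if $y=0$). The final state is
\[
R'=R^0-\sum_{\text{orders}}(y\,\unit_j-x\,\unit_i)-\sigma ,
\]
and it must lie in $\mathcal S$. By default a mechanism is deterministic and \emph{settles exactly}, meaning $\sigma=0$. A \emph{relaxed} mechanism may be randomized and may remove any surplus $\sigma\in\RR^m_{\ge0}$; the requirements must then hold with probability one. All mechanisms are assumed measurable.

\subsection{Strategy Space}

A user's type has the same form as an order, and an honest user submits its type. We work in the \emph{weak fair-sequencing model} of~\cite{CWS}, in which orders are totally ordered by arrival. A strategic user or miner sees all other orders and may then submit any finite set of orders, placed anywhere at or after its true position. It cannot censor or move the orders of others. Impossibility results in this model carry over to the plain model, where a miner can do both.

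\subsection{Utility Ranking}

A user's outcome is the net gain $z\in\RR^m$ over all its orders. Fix a type $(i\to j,t,r,q)$. Call $z$ \emph{admissible} if $z_k\ge0$ for all $k\ne i$ and, when $t=\Sell$, also $-z_i\le q$. An inadmissible outcome is never preferred to the honest one. In particular, as in~\cite{Otter,ZXS}, a user does not want to trade against its own direction.

The \emph{utility} of $z$ is $rz_j+z_i$. An admissible $z$ is \emph{strictly better} than $z'$ if it is at least as large in each of the following quantities, and larger in one:
\begin{itemize}
\item the utility;
\item the capped utility $r\min(z_j,q)+z_i$, when $t=\Buy$;
\item the gain $z_k$ in each third asset $k\notin\{i,j\}$.
\end{itemize}
The first two items are the ranking of~\cite{LSZ}. Our impossibility proofs compare only outcomes that respect the cap and have zero net gain in third assets. Such outcomes are ranked by utility alone.

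\subsection{Desirable Properties of an AMM Mechanism}

\begin{definition}[Incentive properties]
A mechanism is \emph{IC} if no strategy ever gives a user a strictly better outcome than honesty. It is \emph{pairwise IC} if this holds for all strategies whose orders lie on the user's own pair, in either direction. It is \emph{truthful} if this holds for strategies that change only the limit of the honest order. It is \emph{arbitrage resilient} if no set of orders ever has a joint outcome $z\ge0$ with $z\ne0$.
\end{definition}

IC implies pairwise IC, which implies truthfulness. A still weaker notion applies when the limits are drawn independently from a known prior. A relaxed mechanism is \emph{Bayesian truthful} if reporting the true limit maximizes each user's expected utility when the others are honest.

\begin{definition}[Weak local efficiency (wLE)]
A mechanism is wLE if every unfilled eligible order, with direction $e$ and limit $r$, satisfies $r\le\rho_e(R')$.
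\end{definition}

\begin{definition}[Clipped local efficiency (cLE)]\label{def:cle}
Consider a separable pool, and let $p$ denote the final prices. For $\lambda\in[0,1]$, a mechanism is \emph{$\lambda$-efficient} if every unfilled eligible order $i\to j$ satisfies
\begin{equation}\label{eq:lambda}
r\le\frac{\max(p_j,\,p_j^{\lambda})}{\min(p_i,\,p_i^{\lambda})}.
\end{equation}
It is \emph{cLE} if it is $0$-efficient and the unfilled orders with $r>1$ never contain a directed cycle.
\end{definition}

In~\eqref{eq:lambda}, adverse price moves count in full and favorable ones count with weight $\lambda$. The case $\lambda=1$ is wLE. Since rates multiply to $1$ around a cycle, wLE implies cLE. When $m=2$, we have $p_j>1$ exactly when $p_i<1$. Hence for an order with $r>1$, condition~\eqref{eq:lambda} is then the same for all $\lambda$.

We use the following standard fact.

\begin{fact}[Myerson~\cite{Mye}]\label{fact:myerson}
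Suppose that a user with value $\theta$ in an interval gets utility $\theta v(s)-P(s)$ from report $s$, and that $s=\theta$ is always optimal. Then $v$ is nondecreasing, and the truthful utility satisfies $U(\theta)-U(\theta')=\int_{\theta'}^{\theta}v(s)\,ds$.
\end{fact}

\section{Impossibility Results}

\subsection{IC + wLE $\Longrightarrow$ Bundle of Two-Asset Pools}

Fix and normalize an initial state $R^0$. Let $H=-\nabla^2\Phi(R^0)$. For a direction $e=(i\to j)$, let $d_e=\unit_j-\unit_i$, which is tangent to $\mathcal S$ at $R^0$. Since $\nabla\Phi(R^0-\Delta)=\one+H\Delta+o(|\Delta|)$, we have
\begin{equation}\label{eq:rate}
\rho_e(R^0-\Delta)=1+d_e^\top H\Delta+o(|\Delta|).
\end{equation}

Take $n$ directions whose vectors $d_e$ are linearly independent. The matrix $M$ with entries $M_{ee'}=d_e^\top Hd_{e'}$ is then positive definite. For $\epsilon>0$ and $\theta\in[0,1]^n$, the \emph{test batch} has one $\Buy$ order in each of these directions, with quantity $1$ and limit $r_e=1+\epsilon\theta_e$. The auxiliary fields are fixed arbitrarily. Under the \emph{test prior}, the $\theta_e$ are independent and uniform on $[0,1]$.

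For an outcome in which order $e$ pays $x_e$ and receives $y_e$, define the rescaled volume, utility, and welfare by
\[
v_e=\frac{y_e}{\epsilon},\qquad U_e=\frac{r_ey_e-x_e}{\epsilon^2},\qquad W=\sum_eU_e+\frac{|\sigma|}{\epsilon^2}.
\]

\begin{lemma}\label{lem:test}
As $\epsilon\to0$, the following hold uniformly over $\theta$ and over all outcomes that a relaxed mechanism may output.
\begin{enumerate}[label=(\alph*)]
\item $|v|=O(1)$. In particular, no order is filled.
\item $W=\theta\cdot v-\frac12v^\top Mv+o(1)$.
\item $\rho_e(R')=1+\epsilon(Mv)_e+o(\epsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=R^0-R'$ and $L=-\one\cdot\Delta$. By Fact~\ref{fact:prices}, $L>0$ unless $\Delta=0$. Writing $i(e)$ for the asset that order $e$ pays,
\[
\Delta=\sum_ey_ed_e+\sum_e(y_e-x_e)\unit_{i(e)}+\sigma,\qquad y_e-x_e=\epsilon^2U_e-\epsilon\theta_ey_e .
\]
Summing the coordinates gives
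\begin{equation}\label{eq:account}
L+\epsilon^2W=\epsilon\,\theta\cdot y .
\end{equation}
The terms $L$, $\epsilon^2U_e$, and $|\sigma|$ are all nonnegative, so each is at most $\epsilon|y|$. Hence $\Delta=\sum_ey_ed_e+O(\epsilon|y|)$. By linear independence, $|\Delta|=\Theta(|y|)$ for small $\epsilon$. Since $y_e\le1$, the vector $\Delta$ is bounded.

Expanding $\Phi(R^0-\Delta)=\Phi(R^0)$ around $\Delta=0$ gives
\begin{equation}\label{eq:taylor}
L=\tfrac12\Delta^\top H\Delta+o(|\Delta|^2).
\end{equation}
In particular, the component of $\Delta$ normal to $\mathcal S$ is $O(|\Delta|^2)$. Increasing marginal cost then yields $L=\Omega(|\Delta|^2)$ near $0$. This bound extends to any bounded part of $\mathcal S$ by compactness, since $L>0$ away from $0$.

Combining it with $L\le\epsilon|y|$ gives $|y|=O(\epsilon)$, which is (a). Therefore $\Delta=\epsilon\sum_ev_ed_e+O(\epsilon^2)$. Now (b) follows from \eqref{eq:account} and \eqref{eq:taylor}, and (c) follows from~\eqref{eq:rate}.
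\end{proof}

\begin{lemma}\label{lem:rent}
If a relaxed mechanism is Bayesian truthful for the test prior, then $\E[W]\ge\E[(\one-\theta)\cdot v]$.
\end{lemma}
\begin{proof}
We have $U_e=\theta_ev_e-(x_e-y_e)/\epsilon^2$, so Fact~\ref{fact:myerson} applies to the expected volume $\bar v_e(s)$ of report $s$. Utility at $\theta_e=0$ is nonnegative. Hence
\[
\E[U_e]\ge\int_0^1\!\int_0^t\bar v_e(s)\,ds\,dt=\E[(1-\theta_e)v_e].
\]
Sum over $e$ and use $W\ge\sum_eU_e$.
\end{proof}

Say that two distinct listed pairs \emph{interact} at $R^0$ if $d_e^\top Hd_{e'}\ne0$, where $e$ and $e'$ are directions of the two pairs. By~\eqref{eq:rate}, this means that a trade on one pair moves the rate of the other to first order.

\begin{lemma}\label{lem:interact}
Suppose two listed pairs interact at $R^0$. Then there is a test prior with two users for which no relaxed mechanism is both Bayesian truthful and wLE.
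\end{lemma}
\begin{proof}
Take one direction from each pair. The two vectors are linearly independent. Reversing one direction if necessary, we may assume $M_{12}<0$. All entries of $N=M^{-1}$ are then positive.

Suppose a mechanism has both properties. Both orders are eligible and unfilled, so wLE and Lemma~\ref{lem:test}(c) give $Mv\ge\theta-o(1)$ coordinatewise. Multiplying by $N$ gives $v\ge N\theta-o(1)$. By Lemma~\ref{lem:rent},
\[
\E[W]\ge\E[(\one-\theta)^\top N\theta]-o(1)=\frac{N_{11}+N_{22}}6+\frac{N_{12}}2-o(1).
\]
On the other hand, $\theta\cdot v-\frac12v^\top Mv\le\frac12\theta^\top N\theta$ for every $v$. By Lemma~\ref{lem:test}(b),
\[
\E[W]\le\tfrac12\E[\theta^\top N\theta]+o(1)=\frac{N_{11}+N_{22}}6+\frac{N_{12}}4+o(1).
\]
The error terms do not depend on the mechanism, and $N_{12}>0$. So the two bounds contradict each other once $\epsilon$ is small enough.
\end{proof}

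It remains to determine which pools have no interaction.

\begin{lemma}\label{lem:rigid}
If no two listed pairs interact at a given state, then $G$ is a tree. If this holds at every state, then the pool is a bundle along $G$.
\end{lemma}
\begin{proof}
Fix one direction for each edge. The tangent space has dimension $m-1$, and $H$ defines an inner product on it. Without interaction, the vectors $d_e$ are nonzero and pairwise orthogonal. So $G$ has at most $m-1$ edges, and being connected, it is a tree.

Now suppose there is no interaction at any state, and return to fixed units. By Fact~\ref{fact:prices}, the map $R\mapsto(\rho_e(R))_e$ is a continuously differentiable bijection from $\mathcal S$ to $\RR^{m-1}_{>0}$, with a continuously differentiable inverse $R(\rho)$. Let $e=(i\to j)$. By~\eqref{eq:rate}, moving along the tangent vector $-(\unit_j-\rho_e\unit_i)$ increases $\rho_e$ and leaves the rates of all other edges unchanged to first order. Therefore
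\begin{equation}\label{eq:partial}
\frac{\partial R}{\partial\rho_e}=-h_e(\rho)\,(\unit_j-\rho_e\unit_i)\qquad\text{for a continuous function }h_e>0.
\end{equation}

We claim that $h_e$ depends only on $\rho_e$. Let $e'$ be another edge, and choose an endpoint $k$ of $e$ that is not an endpoint of $e'$. By~\eqref{eq:partial} for $e'$, the coordinate $R_k$ does not depend on $\rho_{e'}$. Then neither does $\partial R_k/\partial\rho_e$, which equals $-h_e$ or $\rho_eh_e$. This proves the claim.

Integrating~\eqref{eq:partial} gives $R(\rho)=K+\sum_eR^e(\rho_e)$, where $K$ is constant and each $R^e$ is supported on the endpoints of $e$ and satisfies~\eqref{eq:bundle}. The variables $\rho_e$ range independently and $R(\rho)>0$, so each coordinate of each $R^e$ is bounded below. Shift each of them to have infimum zero, adjusting $K$. The two nonzero coordinates of $R^e$ are strictly monotone, so they are now positive. Also $K_k=\inf_\rho R_k(\rho)\ge0$. Adding $K_k\unit_k$ to $R^e$ for one edge $e$ at each asset $k$ completes the decomposition.
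\end{proof}

\begin{theorem}[IC + wLE $\Longrightarrow$ bundle]\label{thm:necessity}
Unless $G$ is a tree and the pool is a bundle along $G$, there are an initial state and a two-user prior for which no relaxed mechanism is Bayesian truthful and wLE. In particular, no mechanism is IC and wLE. If $G$ has a cycle, or if the pool is separable and $m\ge3$, then this holds at every initial state.
\end{theorem}
\begin{proof}
The first statement and the case of a cycle follow from Lemmas~\ref{lem:interact} and~\ref{lem:rigid}. If $m\ge3$, two listed pairs share an asset $k$. For a separable pool $H$ is diagonal, so these pairs have $d_e^\top Hd_{e'}=\pm H_{kk}\ne0$ at every state.
\end{proof}

\subsection{Truthfulness $\Longrightarrow$ Vanishing Welfare}

The \emph{welfare} of an outcome is the sum of the users' utilities and the surplus, all valued at the initial prices. On a test batch it equals $\epsilon^2W$. The optimal welfare is its supremum over all permitted outcomes. The next theorem implies Theorem~\ref{thm:introwelfare}.

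\begin{theorem}\label{thm:welfare}
Let $\Phi(R)=\sum_{k=1}^m\log R_k$, and suppose the pairs $\{k,k+1\}$ are listed. For every initial state, there is a prior on eligible orders under which every Bayesian truthful relaxed mechanism has expected welfare less than $7/\sqrt m$ times the expected optimum.
\end{theorem}
\begin{proof}
After normalization, $R^0=\one$ and $H$ is the identity. Use the test prior with the directions $k\to k+1$ for $1\le k<m$. Then $M$ is tridiagonal, with $2$ on the diagonal and $-1$ beside it. Its inverse has entries $N_{k\ell}=\min(k,\ell)\,(m-\max(k,\ell))/m>0$. Hence
\[
\operatorname{tr}N=\frac{m^2-1}{6},\qquad\one^\top N\one=\frac{m(m^2-1)}{12}.
\]
Let $\xi=2\theta-\one$, whose coordinates are independent with mean $0$ and variance $1/3$. Define
\[
S^2=\E[\xi^\top N\xi]=\frac{m^2-1}{18},\qquad T^2=\E[\theta^\top N\theta]\ge\frac{\one^\top N\one}4=\frac{m(m^2-1)}{48}.
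\]

We first bound the optimum from below. For $\theta\ne0$, allocate $v=N\theta$ and charge $x_e=(1+\tau\epsilon\theta_e)y_e$, where $\tau\in[0,1]$. These payments are individually rational. They change the potential by $\epsilon^2(\tau-\frac12+o(1))\,\theta^\top N\theta$, so some $\tau$ settles exactly. By Lemma~\ref{lem:test}(b), the expected optimal value of $W$ is at least $T^2/2-o(1)$.

Now consider a Bayesian truthful mechanism, and let $V^2=\E[v^\top Mv]$. Lemma~\ref{lem:test}(b), Lemma~\ref{lem:rent}, and the Cauchy--Schwarz inequality give
\[
\tfrac12V^2-o(1)\le\E[\xi\cdot v]\le SV .
\]
So $V\le2S+o(1)$. Applying Cauchy--Schwarz again,
\[
\E[W]\le\E[\theta\cdot v]+o(1)\le TV+o(1)\le2ST+o(1).
\]
The ratio to the optimum is at most $4S/T+o(1)\le\sqrt{128/(3m)}+o(1)$. This is below $7/\sqrt m$ for small $\epsilon$.
\end{proof}

\subsection{Truthfulness + $\lambda$-Efficiency $\Longrightarrow$ Impossible for $\lambda>0$}

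This subsection and the next prove Theorem~\ref{thm:introtight}. Consider a separable pool with $m\ge3$ and a normalized initial state. Choose listed pairs $\{X,Y\}$ and $\{Y,Z\}$, and put
\[
f(x)=\phi_X(R^0_X+x)-\phi_X(R^0_X),\qquad g(z)=\phi_Z(R^0_Z)-\phi_Z(R^0_Z-z).
\]
Then $f$ is strictly concave, $g$ is strictly convex, both are increasing, and $f'(0)=g'(0)=1$. Fix any $x_0,z_0>0$ with $f(x_0)=g(z_0)$. Let $a_0=f'(x_0)<1$ and $b_0=g'(z_0)>1$. Let $x^\circ(a)$ and $z^\circ(b)$ be the inverses of $f'$ and $g'$.

There are two users. For $a\in[a_0,1]$ and $b\in[1,b_0]$, their orders are
\[
A=(X\to Y,\Sell,1/a,Q),\qquad B=(Y\to Z,\Buy,b,Q),
\]
where $Q>(R^0_Y+b_0R^0_Z)/a_0$. Suppose $A$ pays $x=x(a,b)$ and receives $y_A$, while $B$ pays $y_B$ and receives $z=z(a,b)$. Neither order can be filled, because $z<R_Z^0$ and $a_0x\le y_A<R_Y^0+b_0z$.

\begin{theorem}\label{thm:chain}
For $\lambda>0$, no mechanism for this pool is truthful and $\lambda$-efficient. If a mechanism is truthful and $0$-efficient, then $z(a_0,b)=z^\circ(b)$ for all $b\in(1,b_0)$.
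\end{theorem}
\begin{proof}
Consider a truthful $\lambda$-efficient mechanism, with $\lambda\in[0,1]$. The final prices satisfy $p_X=f'(x)\le1$ and $p_Z=g'(z)\ge1$. So~\eqref{eq:lambda} reads
\begin{equation}\label{eq:two}
p_X\le a\max(p_Y,p_Y^\lambda),\qquad p_Z\ge b\min(p_Y,p_Y^\lambda).
\end{equation}
Exact settlement and the concavity of $\phi_Y$ give
\begin{equation}\label{eq:settle}
g(z)-f(x)=\phi_Y(R^0_Y+y_B-y_A)-\phi_Y(R^0_Y)\le y_B-y_A .
\end{equation}
In particular, $g(z)\ge f(x)$ when $p_Y\le1$, and $g(z)\le f(x)$ when $p_Y\ge1$.

We claim that for $a\in(a_0,1)$ and $b\in(1,b_0)$,
\begin{equation}\label{eq:lower}
z(a_0,b)\ge z^\circ(b)\qquad\text{and}\qquad x(a,b_0)\ge x^\circ(a),
\end{equation}
and that both inequalities are strict if $\lambda>0$.
\begin{itemize}
\item \textbf{Reports $(a_0,b)$.} If $p_Y>1$, then \eqref{eq:two} gives $g'(z)\ge bp_Y^\lambda$, as required. If $p_Y\le1$, then \eqref{eq:two} gives $x\ge x_0$. Hence $g(z)\ge f(x_0)=g(z_0)$, and $z\ge z_0>z^\circ(b)$.
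\item \textbf{Reports $(a,b_0)$.} If $p_Y<1$, then \eqref{eq:two} gives $f'(x)\le ap_Y^\lambda$, as required. If $p_Y\ge1$, then \eqref{eq:two} gives $z\ge z_0$. Hence $f(x)\ge g(z_0)=f(x_0)$, and $x\ge x_0>x^\circ(a)$.
\end{itemize}

Measure both utilities in units of $Y$, so that $u_A=y_A-ax$ and $u_B=bz-y_B$. At reports $(a_0,b_0)$, Fact~\ref{fact:myerson}, individual rationality, and~\eqref{eq:lower} give
\[
u_A\ge\int_{a_0}^1x(a,b_0)\,da\ge f(x_0)-a_0x_0,\qquad
u_B\ge\int_1^{b_0}z(a_0,b)\,db\ge b_0z_0-g(z_0).
\]
But~\eqref{eq:settle} gives
\[
u_A+u_B\le\big(f(x)-a_0x\big)+\big(b_0z-g(z)\big)\le\big(f(x_0)-a_0x_0\big)+\big(b_0z_0-g(z_0)\big).
\]
So~\eqref{eq:lower} holds with equality almost everywhere. This is a contradiction if $\lambda>0$. If $\lambda=0$, then $z(a_0,b)=z^\circ(b)$ on all of $(1,b_0)$, because $z(a_0,\cdot)$ is monotone and $z^\circ$ is continuous.
\end{proof}

\subsection{IC + cLE $\Longrightarrow$ Impossible}

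Theorem~\ref{thm:chain} says that $A$ cannot make $B$ supply more of asset $Y$ by bidding high. We now show that $A$ can do so by routing through $Z$.

\begin{theorem}\label{thm:routing}
Let $\Phi=\log R_X+\frac1{100}\log R_Y+\log R_Z$, with all three pairs listed. No mechanism is IC and cLE at the initial state $(1,\frac1{100},1)$.
\end{theorem}
\begin{proof}
Suppose there is such a mechanism. The state is already normalized, with $f(x)=\log(1+x)$ and $g(z)=-\log(1-z)$. Take $x_0=9$ and $z_0=0.9$, so that $a_0=0.1$ and $b_0=10$. Let $Q=200$, and let the true limits of $A$ and $B$ be $10$ and $b=1.01$.

Under honest play, Theorem~\ref{thm:chain} gives $z=1-1/b$. So $B$ pays at most $bz=0.01$ units of $Y$. Then $A$ receives less than $0.02$ units of $Y$, and its utility $10y_A-x$ is less than $0.2$.

Suppose that $A$ instead submits the two orders
\[
A_1=(X\to Z,\Buy,2,0.1),\qquad A_2=(Z\to Y,\Sell,2,0.1).
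\]
User $B$ receives less than $1.1$ units of $Z$, so it is unfilled. The orders $B$ and $A_2$ form a cycle, so cLE forces $A_2$ to be filled. Thus $A_2$ pays $0.1$ units of $Z$ and receives at least $0.05$ units of $Y$.

Order $A_1$ pays at most $0.2$, and $B$ pays less than $1.2$. So the final reserves satisfy $R_X'\le1.2$ and $R_Y'<3$. Conservation of the potential gives
\[
p_Z=1/R_Z'=R_X'\,(100R_Y')^{1/100}<1.2\cdot300^{1/100}<1.3 .
\]
Hence $\max(p_Z,1)/\min(p_X,1)<1.3\cdot1.2<2$, and cLE forces $A_1$ to be filled as well. User $A$ therefore has zero net gain in $Z$, and its utility is at least $10\cdot0.05-0.2=0.3$. This contradicts IC.
\end{proof}

\section{Feasibility Results}

\subsection{The Queue Rule on One Pair}

Both of our mechanisms treat each pair as in~\cite{CWS}. We need this rule for cost functions that may have kinks and linear pieces, so we analyze it in full. A \emph{cost function} for a direction is a convex function $c$ with $c(0)=0$ and all slopes at least $1$. The value $c(v)$ is the payment for the first $v$ units, and it may be $+\infty$ beyond some volume. Given a cost function for each direction of a pair, the \emph{queue rule} is as follows.
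\begin{enumerate}[label=(Q\arabic*),leftmargin=11mm]
\item Discard the ineligible orders.
\item Fill all orders in the direction with the smaller total quantity, at rate $1$. Give the same volume to the other direction at rate $1$, in order of arrival.
\item The unfilled orders buy along the cost function of their direction, in order of arrival. Each starts at the volume where the previous one stopped. It stops as soon as it is filled or the right derivative $c'_+$ is at least its limit.
\end{enumerate}
Under this rule, every order pays at least as much as it receives.

\begin{lemma}\label{lem:queue}
For fixed cost functions, no strategy on the pair gives a user a strictly better outcome under the queue rule than honesty.
\end{lemma}
\begin{proof}
Let the user's type be $(i\to j,t,r,q)$, and let $c$ be the cost function of $i\to j$. For $s\ge0$, define the convex function
\[
c_s(v)=\min(v,s)+c(\max(v-s,0)).
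\]
Let $\ell(r')=\inf\{v\ge0:c'_+(v)\ge r'\}$. Suppose the eligible $j\to i$ orders have total quantity $s$. Then steps (Q2) and (Q3) amount to letting the eligible $i\to j$ orders buy in turn along $c_s$. An order with limit $r'$ stops when it is filled or the cumulative volume is at least $s+\ell(r')$. The slope of $c_s$ at each volume is nonincreasing in $s$. So for both $\Buy$ and $\Sell$ orders, the stopping volume is nondecreasing in $s$ and in the starting volume. By induction, the volume $w(s)$ taken by the orders that precede the user's true position is nondecreasing in $s$.

From now on, let $s$ be the total quantity of the other users' eligible $j\to i$ orders. Put $w=w(s)$ and
\[
\hat c(y)=c_s(w+y)-c_s(w).
\]
The honest user receives some $y^*$ and pays $\hat c(y^*)$. By convexity, $y^*$ maximizes $ry-\hat c(y)$ over all $y\ge0$ that respect its cap. This is also true of an ineligible user, since $\hat c(y)\ge y$.

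Consider a deviation in which the user gains a net $y\ge0$ units of $j$ and loses a net $x$ units of $i$. We claim that $x\ge\hat c(y)$. Let $s'$ be the total quantity of the user's own eligible $j\to i$ orders. Let $D$ and $D'$ be the total quantities of the eligible $i\to j$ orders of the others and of the user, respectively.
\begin{itemize}
\item \textbf{Case 1: $s+s'\le D+D'$.} The user's $j\to i$ orders are filled at rate $1$. So its $i\to j$ orders receive $y+s'$ and pay $x+s'$. They occupy disjoint intervals of volume beyond $w(s+s')\ge w$. By convexity,
\[
x+s'\ge c_{s+s'}(w+y+s')-c_{s+s'}(w)\ge s'+c_s(w+y)-c_s(w).
\]
The last step uses $c_{s+s'}(v+s')=s'+c_s(v)$ and $c_{s+s'}\le c_s$.
\item \textbf{Case 2: $s+s'>D+D'$.} The user's $i\to j$ orders receive $D'$. In step (Q2), its $j\to i$ orders pay at least $D+D'-s$. Hence $y\le s-D$. Since $w\le D$, we get $w+y\le s$, and so $\hat c(y)=y\le x$.
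\end{itemize}

The claim shows that a deviation that respects the cap does not increase utility. Exceeding the cap is inadmissible for a $\Sell$ type. For a $\Buy$ type with $y>q$, the capped utility is $rq-x\le rq-\hat c(y)<rq-\hat c(q)$, which is below that of the honest outcome.
\end{proof}

\subsection{IC + wLE for Bundles}

Together with Theorem~\ref{thm:necessity}, the following proves Theorem~\ref{thm:char}.

\begin{theorem}\label{thm:sufficiency}
Suppose the pool is a bundle along a tree $G$. Run the queue rule separately on each edge $e$, with the cost functions of the two-asset pool $R^e$. This mechanism is IC and wLE.
\end{theorem}
\begin{proof}
Each two-asset pool ends in some state $R^e(\rho_e')$. These states sum to $R(\rho')\in\mathcal S$, whose rate on edge $e$ is $\rho'_e$. An eligible order is left unfilled only when the rate of its direction has reached its limit. Later orders on that edge only raise this rate. So the mechanism settles exactly and is wLE.

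Suppose a user with direction $i\to j$ has a deviation whose outcome $z$ is strictly better than the honest one. Write $z=z'+z''$, where $z'$ comes from its orders on $\{i,j\}$ and $z''$ from its other orders. Deleting the edge $\{i,j\}$ splits $G$ into two components. Every order pays at least as much as it receives, so the coordinates of $z''$ have a nonpositive sum on each component.

By admissibility, $z''_k\ge0$ for every third asset $k$. Hence $z_i''\le0$ and $z_j''\le0$, and both vanish only if $z''=0$. So either $z'=z$, or $z'$ is admissible and has larger utility and no smaller capped utility than $z$. In both cases $z'$ is strictly better than the honest outcome. Orders on other edges do not affect the edge $\{i,j\}$, so this contradicts Lemma~\ref{lem:queue}.
\end{proof}

\subsection{Pairwise IC + cLE for Separable Pools}

The mechanism for Theorem~\ref{thm:intromech} appears in Figure~\ref{fig:mech}. The pool accepts an asset only when no remaining order wants to receive it. Likewise, it releases an asset only when no remaining order wants to pay with it. As a result, each direction faces a rate that only rises, and it influences the rest of the market only through the time at which it stops.

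\begin{figure}[t]
\begin{tcolorbox}[colframe=black,colback=white,boxrule=0.8pt]
\textbf{Input:} A separable pool, a normalized initial state, and a batch of orders.

\textbf{Output:} The amounts paid and received by each order.

\medskip
\textbf{Mechanism:}
\begin{enumerate}
\item On each listed pair, perform steps (Q1) and (Q2). Put the unfilled eligible orders of each direction in a queue, in order of arrival. A direction is \emph{active} while its queue is nonempty.
\item Run the following in continuous time until no direction is active. Here $p_k=\phi_k'(R_k)$ is the current price of asset $k$.
\begin{enumerate}
\item Remove the head of any queue $i\to j$ as soon as it is filled or $p_j/p_i$ is at least its limit.
\item If the graph of active directions has a cycle, the current \emph{route} is its lexicographically first simple cycle. Otherwise, the route is its lexicographically first nonempty path from a \emph{source} (no active direction enters) to a \emph{sink} (no active direction leaves).
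\item For each direction $i\to j$ on the route, the head of its queue pays asset $i$ at speed $1/p_i$ and receives asset $j$ at speed $1/p_j$. If the route is a path, its first order pays the pool and its last order is paid by the pool.
\end{enumerate}
\end{enumerate}
\end{tcolorbox}
\caption{The cycle-and-path mechanism.}\label{fig:mech}
\end{figure}

For example, take the constant-product pool with reserves $(1,1,1)$. Let $A$ swap $X$ for $Y$ with limit $6$, and let $B$ swap $Y$ for $Z$ with limit $3/2$, both with large quantities. The route $X\to Y\to Z$ runs until the prices are $(2/3,1,3/2)$, and $B$ stops. Then $A$ continues alone until the prices are $(1/3,2,3/2)$. The final rate for $B$ is $3/4$, so wLE fails. Its clipped rate is $3/2$, so cLE holds.

\begin{theorem}\label{thm:mech}
On every separable pool, the cycle-and-path mechanism settles exactly and is arbitrage resilient, cLE, and pairwise IC.
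\end{theorem}
\begin{proof}
\emph{Settlement and termination.}
When an asset lies between two consecutive directions of the route, one order pays it at the same speed at which the other receives it. So a cycle leaves the reserves unchanged. A path from $k$ to $k'$ has $\dot R_k=1/p_k$ and $\dot R_{k'}=-1/p_{k'}$, and hence $\dot\Phi=1-1=0$. Thus the state stays in $\mathcal S$.

Each order trades only within its cap and at rates within its limit, so its total payment is bounded. The state therefore stays in a compact subset of $\mathcal S$, on which all speeds are bounded above and away from zero. Since quantities are finite, the process ends in finite time. The route changes only when a queue becomes empty, which happens finitely often.

\emph{Monotonicity.}
The set of active directions only shrinks. This has three consequences.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item All cycles are run before any path, while all prices are still $1$.
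\item Each price is monotone over the whole run. Indeed, the sink of a route has no outgoing active direction from then on, so it is never the source of a later route. Symmetrically, the source of a route is never the sink of a later one.
\item While $i\to j$ is active, $i$ has never been the sink of a route and $j$ has never been the source of one. So $p_i\le1\le p_j$, and $p_j/p_i$ is nondecreasing during this period.
\end{enumerate}

\emph{Arbitrage resilience.}
By (iii), every order pays at least as much as it receives. So the joint outcome $z$ of any set of orders has $\one\cdot z\le0$. This holds for every input, and so it needs no assumption on the consensus layer.

\emph{Efficiency.}
An unfilled eligible order $i\to j$ was removed at a time when
\[
r\le p_j/p_i=\max(p_j,1)/\min(p_i,1).
\]
By (ii), the right-hand side never decreases afterwards. So the mechanism is $0$-efficient. By (i), every order with $r>1$ that ends unfilled is still in its queue when the active graph first becomes acyclic. Such orders therefore contain no cycle, and the mechanism is cLE.

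\emph{Pairwise IC.}
Fix a user on the pair $\{i,j\}$ and a deviation on that pair. We show that the honest run and the deviating run both execute the queue rule on $\{i,j\}$, with the same cost functions. Lemma~\ref{lem:queue} then finishes the proof.

After step 1, the queues of all other pairs are the same in the two runs. In each run, at most one direction of $\{i,j\}$ is active. To define the cost function of $i\to j$, perform a \emph{reference run} of step 2. It uses those other queues, an empty queue for $j\to i$, and a single $\Buy$ order for $i\to j$. The limit of this order exceeds all limits in the two runs, and its quantity exceeds the sum of all their quantities.

Let $v(\tau)$ be the volume this order has received by time $\tau$, and let $\rho(\tau)=p_j/p_i$. Up to the time of its removal, define
\[
c(v(\tau))=\int_0^\tau\rho\,dv ,
\]
and set $c=+\infty$ beyond its final volume. By (iii), $\rho$ is nondecreasing and at least $1$, so $c$ is a cost function. Define the cost function of $j\to i$ symmetrically.

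Consider either actual run, and suppose $i\to j$ is active in it after step 1. The route and the speeds depend only on the reserves and the set of active directions. So until the queue of $i\to j$ is empty, this run has the same prices and the same volume $v(\tau)$ as the reference run. The reference order lasts at least that long: its limit is the largest, and each actual order receives at most its quantity.

The orders in the queue thus take consecutive intervals of volume and pay according to $c$. For any limit $r$, the units delivered before $\rho$ reaches $r$ have marginal cost below $r$, and all later units have marginal cost at least $r$. Each order therefore stops at exactly the volume prescribed by (Q3).
\end{proof}

\section{Summary and Future Directions}

We determined which multi-asset AMMs admit a mechanism that is IC and wLE: exactly the bundles of two-asset pools along a tree. Any other way of sharing liquidity makes some orders complements. The resulting free-riding is not cured by fair sequencing, hidden orders, or surplus redistribution. For separable pools, we gave a mechanism that extends the two-asset guarantees in the form of pairwise IC and cLE, and we showed that both relaxations are needed.

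Several questions remain. We do not know the best welfare ratio of a truthful mechanism on the constant-product pool, since Theorem~\ref{thm:welfare} bounds it from one side only. Theorem~\ref{thm:routing} uses unequal weights and the cycle condition of cLE, so it leaves open how much efficiency is compatible with full IC on a given shared pool. Finally, our mechanism needs a separable potential and fair sequencing. It would be useful to handle non-separable pools, and to replace fair sequencing by surplus redistribution as Otter does for two assets.

\begin{thebibliography}{DLMW19}

\bibitem[ACD$^+$23]{ACDEK} G.~Angeris, T.~Chitra, T.~Diamandis, A.~Evans, and K.~Kulkarni. The geometry of constant function market makers. arXiv:2308.08066.

\bibitem[CWS25]{CWS} T-H.~H. Chan, K.~Wu, and E.~Shi. Mechanism design for automated market makers. arXiv:2402.09357.

\bibitem[DLMW19]{DLMW} D.~Delacr\'etaz, S.~Loertscher, L.~M. Marx, and T.~Wilkening. Two-sided allocation problems, decomposability, and the impossibility of efficient trade. \emph{Journal of Economic Theory}, 2019.

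\bibitem[FP23]{FP} M.~V.~X. Ferreira and D.~C. Parkes. Credible decentralized exchange design via verifiable sequencing rules. In \emph{STOC}, 2023.

\bibitem[LSZ26]{LSZ} Y.~Li, E.~Shi, and M.~Zhang. A trilemma in AMM mechanism design. arXiv:2605.27602.

\bibitem[MP90]{MP} G.~J. Mailath and A.~Postlewaite. Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 1990.

\bibitem[MS83]{MS} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 1983.

\bibitem[MS20]{MilSeg} P.~Milgrom and I.~Segal. Clock auctions and radio spectrum reallocation. \emph{Journal of Political Economy}, 2020.

\bibitem[Mye81]{Mye} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.

\bibitem[RGGM22]{RGGM} G.~Ramseyer, M.~Goyal, A.~Goel, and D.~Mazi\`eres. Augmenting batch exchanges with constant function market makers. arXiv:2210.04929.

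\bibitem[Rob89]{Rob} R.~Rob. Pollution claim settlements under private information. \emph{Journal of Economic Theory}, 1989.

\bibitem[SKM22]{SKM} J.~C. Schlegel, M.~Kwa\'snicki, and A.~Mamageishvili. Axioms for constant function market makers. arXiv:2210.00048.

\bibitem[SS74]{SS} L.~Shapley and H.~Scarf. On cores and indivisibility. \emph{Journal of Mathematical Economics}, 1974.

\bibitem[SZCL26]{Otter} E.~Shi, M.~Zhang, H.~Chung, and Y.~Li. Otter: A provably MEV-resilient automated market maker via surplus redistribution. arXiv:2609.03474.

\bibitem[ZLS$^+$26]{ZLS} C.~Zhang, Y.~Li, E.~Shi, M.~Zhang, L.~Xia, and Q.~Han. Sybil-proofness of generalized adaptive clinching and implications for blockchain mechanism design. arXiv:2610.36629.

\bibitem[ZXS$^+$26]{ZXS} C.~Zhang, L.~Xia, E.~Shi, M.~Zhang, Q.~Han, and Y.~Li. Tight characterizations of AMM mechanism design under weak efficiency. arXiv:2610.36635.

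\end{thebibliography}

\end{document}
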